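\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{step}{Step}[section]

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vep}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Geometrically irreducible algebras with two simples]{Geometrically irreducible algebras with two simples: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

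\begin{abstract}
An algebra is \emph{geometrically irreducible} if the connected components of all its module varieties are irreducible. Bobi\'nski and Schr\"oer proved that such an algebra with two simple modules belongs, up to Morita equivalence, to one of three explicit families. We give a short proof of their theorem. It involves no dimensions of orbits or strata and no inductive normalization of relations. Irreducibility is used only through the fact that two nonempty open sets meet.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents


\section{Introduction and main result}


\subsection{Introduction}
We work over an algebraically closed field $K$ of any characteristic. Algebras and modules are finite-dimensional over $K$, and modules are left modules unless stated otherwise.

The $A$-module structures on $K^d$ form an affine variety $\md (A, d)$. Following Bobi\'nski and Schr\"oer~\cite{BS1}, an algebra $A$ is called \emph{geometrically irreducible} if every connected component of every $\md (A, d)$ is irreducible. They showed in~\cite{BS1} that a local algebra has this property precisely when it is a truncated polynomial algebra. In~\cite{BS2} they gave a list which contains all geometrically irreducible algebras with two simples. Work of Bobi\'nski~\cite{Bob} and of Bobi\'nski and Zwara~\cite{BZ} later established that every algebra on the list is geometrically irreducible. The resulting classification \cite[Theorem~1.1]{BZ} quotes~\cite{BS2} for the completeness of the list, and we know of no other proof of this part. The purpose of this note is to give a much shorter one.

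\subsection{Main result}
We keep the notation of~\cite{BS2}. The quiver $Q (h)$, $h \geq 0$, is
\[
\xymatrix{
0 \ar@(ul,dl)_{\vep_0} & 1 \ar@(ur,dr)^{\vep_1} \ar@<-1ex>[l]_{\alpha_1} \ar@<1ex>^{\alpha_h}_{\cdots}[l]
}.
\]
For $m_0, m_1 \geq 1$ we set
\[
A' (h, m_0, m_1) := K Q (h) / (\vep_0^{m_0}, \vep_1^{m_1}),
\]
and if $m_0, m_1 \geq 2$ and $h, n \geq 1$, we also set
\[
A (h, m_0, m_1, n) := K Q (h) \Big/ \Bigl( \vep_0^{m_0}, \; \vep_1^{m_1}, \; \sum_{i = 0}^n \vep_0^{n - i} \alpha_1 \vep_1^i \Bigr).
\]

\begin{Thm}[{\cite[Theorem~1.1]{BS2}}] \label{thm main}
Every geometrically irreducible algebra with exactly two simple modules is Morita equivalent to an algebra from the following list:
\begin{enumerate}

\item
$A (h, m, m, 1)$ with $m \geq 2$ and $h \geq 1$;

\item
$A (h, m, m, m - 1)$ with $m \geq 2$ and $h \geq 1$;

\item
$A' (h, m_0, m_1)$ with $m_0, m_1 \geq 1$ and $h \geq 0$.

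\end{enumerate}
\end{Thm}

In~\cite{BS2} this theorem is also applied to quivers without shortcuts. We do not revisit that application.

\subsection{The method and earlier work}
The proof in~\cite{BS2} stratifies the varieties by the Jordan types of the loops. It compares dimensions of strata by means of eleven rank formulas, and uses these comparisons to determine the coefficients of a relation one after another.

Here we study the bimodule $B = e_0 A e_1$ over the two truncated polynomial algebras sitting at the vertices. Call a module over such an algebra \emph{almost free} if at most one of its Jordan blocks is not free. Our main observation (Proposition~\ref{prop key}) is that tensoring with $B$, on either side, preserves almost free modules. Applied to a free module and to the Jordan blocks of sizes $1$ and $2$, it determines $B$.

The only result on module varieties that we quote is Bongartz's theorem on Morita equivalence~\cite{Bon}. Some ideas, however, come from earlier work. Lemma~\ref{lem quiver} and its proof are from \cite[Section~3]{BS1}, and are included to keep the note self-contained. The bimodule $B$ appears in \cite[Section~5]{BS1}. Its freeness on both sides follows from \cite[Lemma~4.1]{BS1}, which is also proved by comparing two open sets; Proposition~\ref{prop key} extends this freeness statement. Finally, removing the projective summands of a bimodule and then tensoring with a simple module is a device familiar from Linckelmann's work on stable equivalences of Morita type~\cite{Lin}.


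\section{Schemes of representations}


\subsection{Quivers with relations}
Each algebra is Morita equivalent to a bound quiver algebra $A = K Q / \cI$. Here $Q$ is a finite quiver, whose vertices correspond to the simple modules, and the ideal $\cI$ is \emph{admissible}: it contains all sufficiently long paths and consists of linear combinations of paths of length at least $2$. Paths are composed from right to left. We write $e_i$ for the trivial path at a vertex $i$ and put $A_i := e_i A e_i$.

\subsection{Varieties of representations}
We identify an $A$-module $M$ with the representation given by the spaces $M (i) = e_i M$ and the maps $M (\alpha)$, where $\alpha$ runs through the arrows. For a dimension vector $\bd = (d_i)$, the representations with $M (i) = K^{d_i}$ form an affine scheme $\rep (A, \bd)$. As irreducibility is a topological property, we only consider its $K$-points. We need the following consequence of~\cite{Bon} (see also \cite[Section~2]{BZ}):
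\begin{quote}
\emph{An algebra which is Morita equivalent to $A = K Q / \cI$ is geometrically irreducible if and only if all $\rep (A, \bd)$ are irreducible.}
\end{quote}
Transposition of matrices identifies $\rep (A, \bd)$ with $\rep (A^{\mathrm{op}}, \bd)$. Hence $A^{\mathrm{op}}$ is geometrically irreducible whenever $A$ is. All open sets below arise from lower bounds on ranks of matrices.


\section{Preliminary observations}


From now on $A = K Q / \cI$ is a geometrically irreducible bound quiver algebra with two vertices $0$ and $1$.

\subsection{The possible quivers}

\begin{Lem}[{\cite[Section~3]{BS1}}] \label{lem quiver}
The vertices can be numbered so that $e_1 A e_0 = 0$. Moreover,
\[
A_0 \cong K [x] / (x^{m_0}) \qquad \text{and} \qquad A_1 \cong K [y] / (y^{m_1})
\]
for some $m_0, m_1 \geq 1$.
\end{Lem}

\begin{proof}
Suppose there are arrows $\alpha \colon 1 \to 0$ and $\beta \colon 0 \to 1$. Each of the conditions $M (\alpha) \neq 0$ and $M (\beta) \neq 0$ defines an open subset of $\rep (A, (1, 1))$, which is nonempty since we may let all other arrows act as zero. At a common point the nilpotent element $\alpha \beta$ would act as a nonzero scalar, which is absurd. So we may assume that there is no arrow $0 \to 1$, and then $e_1 A e_0 = 0$.

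Let $\Lambda$ be $A_0$ or $A_1$. The $\Lambda$-modules are just the $A$-modules supported at the corresponding vertex, so every $\md (\Lambda, d)$ is irreducible. Let $\cT_d$ and $\cS_d$ be the open subsets of $\md (\Lambda, d)$ formed by the modules with simple top and with simple socle, respectively. The former modules are quotients of $\Lambda$, and the latter embed into $D \Lambda := \Hom_K (\Lambda, K)$.

We may assume $l := \dim \Lambda \geq 2$. Since $\Lambda \in \cT_l$ and $D \Lambda \in \cS_l$, these two sets meet, and therefore $\Lambda \cong D \Lambda$. It follows that $\cS_{l - 1}$ consists exactly of the modules isomorphic to $\rad \Lambda$, the unique maximal submodule of $\Lambda$. This set meets $\cT_{l - 1}$, which contains $\Lambda / \soc \Lambda$. Thus $\rad \Lambda / \rad^2 \Lambda$ is one-dimensional, and the algebra $\Lambda$ is generated by one nilpotent element.
\end{proof}

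Put $B := e_0 A e_1$. By the lemma,
\begin{equation} \label{eq triangular}
A \cong \begin{bmatrix} A_0 & B \\ 0 & A_1 \end{bmatrix}.
\end{equation}
Accordingly, an $A$-module $M$ is the same as a triple $(M (0), M (1), \mu_M)$, where $M (i)$ is an $A_i$-module and
\[
\mu_M \colon B \otimes_{A_1} M (1) \to M (0)
\]
is an $A_0$-linear map, namely the multiplication. We regard the bimodule $B$ as a module over the commutative local algebra
\[
R := A_0 \otimes_K A_1 = K [x, y] / (x^{m_0}, y^{m_1}),
\]
with $x$ acting by left and $y$ by right multiplication.

\subsection{Modules over truncated polynomial algebras}
Let $\Lambda = K [X] / (X^m)$ with $m \geq 1$. A $\Lambda$-module $V$ is a direct sum of Jordan blocks $K [X] / (X^p)$, $1 \leq p \leq m$, and the free blocks are those with $p = m$. We say that $V$ is \emph{almost free} if at most one of its blocks is not free. The following facts are immediate from the block decomposition.
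\begin{itemize}

\item[(F1)]
Direct summands of (almost) free modules are (almost) free. If $V \oplus V$ is almost free, then $V$ is free.

\item[(F2)]
If $V \neq 0$ is almost free and $X^{m - 1} V = 0$, then $V$ is a single block of size less than $m$.

\item[(F3)]
If $V$ is free and $1 \leq j \leq m$, then multiplication by $X^{m - j}$ induces an isomorphism $V / X^j V \to X^{m - j} V$.

\end{itemize}

\begin{Lem} \label{lem open}
For each $d$, the almost free modules in $\md (\Lambda, d)$ form a single isomorphism class, and this class is open.
\end{Lem}

\begin{proof}
Write $d = a m + r$ with $0 \leq r < m$. A module of dimension $d$ is almost free if and only if it is isomorphic to $\Lambda^a \oplus K [X] / (X^r)$. Any module in $\md (\Lambda, d)$ has $d - \rk X$ blocks, of which $\rk X^{m - 1}$ are free. So almost freeness is the open condition $\rk X + \rk X^{m - 1} \geq d - 1$.
\end{proof}

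\subsection{Tensoring with the bimodule}
The next result contains all the remaining geometry.

\begin{Prop} \label{prop key}
If $V$ is an almost free $A_1$-module, then $B \otimes_{A_1} V$ is an almost free $A_0$-module.
\end{Prop}

\begin{proof}
Let $W := B \otimes_{A_1} V$ and $\bd := (\dim W, \dim V)$. Consider the sets
\begin{align*}
\cU & := \{ M \in \rep (A, \bd) \mid \text{$M (0)$ is almost free} \},
\\
\cV & := \{ M \in \rep (A, \bd) \mid \text{$M (1) \cong V$ and $\mu_M$ is surjective} \}.
\end{align*}
Surjectivity of $\mu_M$ means that the images of the maps $M (b) \colon M (1) \to M (0)$, with $b$ in a fixed basis of $B$, span $M (0)$. This is an open condition, so both sets are open by Lemma~\ref{lem open}. Both are nonempty: $\cU$ contains $(U, V, 0)$, where $U$ is almost free of dimension $\dim W$, and $\cV$ contains $(W, V, \id_W)$.

Hence there exists $M \in \cU \cap \cV$. Then $\mu_M$ yields an epimorphism $W \to M (0)$ between $A_0$-modules of equal dimension. Thus $W \cong M (0)$ is almost free.
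\end{proof}

\begin{Cor} \label{cor key}
Let $C$ be a direct summand of the $R$-module $B$.
\begin{enumerate}

\item
$C$ is free over $A_0$ and over $A_1$.

\item
For $j = 1, 2$, the $A_0$-module $C / y^j C$ and the $A_1$-module $C / x^j C$ are almost free.

\end{enumerate}
\end{Cor}

\begin{proof}
By (F1) it suffices to treat $C = B$. Taking $V = A_1 \oplus A_1$ in Proposition~\ref{prop key}, we see that $B \oplus B$ is almost free over $A_0$, so $B$ is free over $A_0$. Taking $V = A_1 / y^j A_1$, we see that $B / y^j B$ is almost free over $A_0$. Passing to $A^{\mathrm{op}}$ exchanges the roles of $x$ and $y$ and gives the other assertions.
\end{proof}


\section{Proof of Theorem~\ref{thm main}} \label{sect proof}


\subsection{Notation}
Let $s := x^{m_0 - 1} y^{m_1 - 1}$. This element spans the socle of $R$, so $R$ is selfinjective and every nonzero ideal of $R$ contains $s$. If an element $b$ of an $R$-module satisfies $s b \neq 0$, then $R b \cong R$ is injective, hence a direct summand. Splitting off as many copies of $R$ as possible, we obtain
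\begin{equation} \label{eq split}
B \cong R^a \oplus C, \qquad \text{where $a \geq 0$ and $s C = 0$}.
\end{equation}
In Subsections~\ref{sub cyclic} and~\ref{sub one} we assume $C \neq 0$. The assumptions on $C$ are symmetric in $x$ and $y$. When (F3) is applied to $C$, the resulting isomorphisms are $R$-linear, since $R$ is commutative.

\subsection{Reduction to a cyclic bimodule} \label{sub cyclic}

\begin{Lem} \label{lem cyclic}
There are integers $1 \leq p < m_0$ and $1 \leq q < m_1$ such that
\[
C / y C \cong K [x] / (x^p), \qquad C / x C \cong K [y] / (y^q), \qquad p m_1 = \dim C = q m_0.
\]
In particular $m_0, m_1 \geq 2$, and $C \cong R / J$ for an ideal $J$ of $R$.
\end{Lem}

\begin{proof}
The $A_0$-module $C / y C$ is nonzero, and it is almost free by Corollary~\ref{cor key}. By (F3) it is isomorphic to $y^{m_1 - 1} C$, which is annihilated by $x^{m_0 - 1}$ because $s C = 0$. So (F2) gives $C / y C \cong K [x] / (x^p)$ with $1 \leq p < m_0$. The free $A_1$-module $C$ thus has rank $p$ and dimension $p m_1$. The claims about $q$ follow by symmetry. Finally, $C / (x, y) C$ is one-dimensional, so $C$ is cyclic by Nakayama's lemma.
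\end{proof}

\subsection{The cyclic case} \label{sub one}
For $n \geq 1$ put
\[
\rho_n := \sum_{i = 0}^n x^{n - i} y^i \in R.
\]

\begin{Prop} \label{prop ideal}
The numbers $m_0$ and $m_1$ have a common value $m$. For a suitable choice of the generator $y$ of $A_1$, either $J = (\rho_1)$ or $J = (\rho_{m - 1})$.
\end{Prop}

We divide the proof into three steps.

\begin{step} \label{step dim}
We have $m_0 = m_1 =: m$, and $\dim C$ equals $m$ or $m (m - 1)$.
\end{step}

\begin{proof}
By Corollary~\ref{cor key}, $N := C / y^2 C$ is a nonzero almost free $A_0$-module.

If $x^{m_0 - 1} N = 0$, then $N$ is a single block by (F2). Hence
\[
1 = \dim N / x N = \dim C / (x, y^2) C = \min \{ q, 2 \},
\]
that is, $q = 1$.

Now let $x^{m_0 - 1} N \neq 0$. By (F3) we have
\[
N \cong y^{m_1 - 2} C \qquad \text{and} \qquad x^{m_0 - 1} C \cong C / x C \cong K [y] / (y^q).
\]
The first isomorphism shows that $y^{m_1 - 2} x^{m_0 - 1} C \neq 0$, and then the second gives $q > m_1 - 2$. Thus $q = m_1 - 1$.

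We have shown that $q \in \{ 1, m_1 - 1 \}$, and by symmetry $p \in \{ 1, m_0 - 1 \}$. Consequently the fractions $p / m_0$ and $q / m_1$ are in lowest terms. They are equal by Lemma~\ref{lem cyclic}, so $m_0 = m_1$. The claim about $\dim C = p m$ follows.
\end{proof}

\begin{step} \label{step generator}
Let $L$ be an $R$-module of dimension $m$ which is free over $A_0$ and over $A_1$. Then the generator $y$ of $A_1$ can be chosen so that $(x - y) L = 0$.
\end{step}

\begin{proof}
Since $L$ is free of rank one over $A_1$, we may identify its $A_1$-endomorphism algebra with $A_1$. The action of $A_0$ on $L$ then becomes an algebra homomorphism $\varphi \colon A_0 \to A_1$. It is injective because $L$ is free over $A_0$, hence bijective because $\dim A_0 = \dim A_1$. Take $\varphi (x)$ as the new generator $y$.
\end{proof}

\begin{step} \label{step ideal}
We can arrange $J = (\rho_1)$ if $\dim C = m$, and $J = (\rho_{m - 1})$ if $\dim C = m (m - 1)$.
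\end{step}

\begin{proof}
Let $\dim C = m$. Apply Step~\ref{step generator} to $L = C$ and then replace $y$ by $- y$. This gives $\rho_1 = x + y \in J$. As $R / (x + y)$ and $R / J$ both have dimension $m$, we get $J = (\rho_1)$.

Let $\dim C = m (m - 1)$, so that $\dim J = m$. Since $C$ is free over $A_0$ and over $A_1$, the sequence $0 \to J \to R \to C \to 0$ splits over each of these algebras, and $J$ is free over both. By Step~\ref{step generator} we may assume $(x - y) J = 0$. The kernel of multiplication by $x - y$ on $R$ has the same dimension as its cokernel $R / (x - y)$, namely $m$. So this kernel is $J$. Now
\[
(x - y) \rho_{m - 1} = x^m - y^m = 0 \qquad \text{and} \qquad x^{m - 1} \rho_{m - 1} = x^{m - 1} y^{m - 1} \neq 0.
\]
The first equality says that $\rho_{m - 1} \in J$. The second shows that $A_0 \rho_{m - 1}$ has dimension $m$. Therefore $J = (\rho_{m - 1})$, and Proposition~\ref{prop ideal} is proved.
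\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}
By Bongartz's theorem and Lemma~\ref{lem quiver}, we may assume that the given algebra $A$ has the form~\eqref{eq triangular}. It is then determined up to isomorphism by $m_0$, $m_1$ and the $R$-module $B$. The algebras from the introduction also have this form, with $x = \vep_0$ and $y = \vep_1$. The bimodule of $A' (h, m_0, m_1)$ is the free $R$-module with basis $\alpha_1, \ldots, \alpha_h$. The bimodule of $A (h, m_0, m_1, n)$ is its quotient by $R \rho_n \alpha_1$, which is $R / (\rho_n) \oplus R^{h - 1}$.

Decompose $B$ as in~\eqref{eq split}. If $C = 0$, then $A \cong A' (a, m_0, m_1)$. If $C \neq 0$, then Lemma~\ref{lem cyclic} and Proposition~\ref{prop ideal} give $m_0 = m_1 = m \geq 2$ and $B \cong R / (\rho_n) \oplus R^a$ with $n \in \{ 1, m - 1 \}$. In this case $A \cong A (a + 1, m, m, n)$. \qed

\begin{Rem}
Section~\ref{sect proof} uses nothing about $B$ beyond Corollary~\ref{cor key}, and all algebras listed in Theorem~\ref{thm main} are geometrically irreducible by \cite[Theorem~1.1]{BZ}. This gives a finite test. An algebra of the form~\eqref{eq triangular}, with $A_0$ and $A_1$ truncated polynomial algebras, is geometrically irreducible if and only if $B$ is free on both sides, $B / y B$ and $B / y^2 B$ are almost free over $A_0$, and $B / x B$ and $B / x^2 B$ are almost free over $A_1$.
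\end{Rem}


\end{document}
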